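# A Short Proof of the Finite Reload Property for Consumption Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a consumption game, a controller must keep several resources from running out while they are spent and occasionally reloaded. Brázdil, Chatterjee, Kučera and Novotný proved that the basic problems about these games are hard in general, but polynomial when the number of resources and the size of updates are fixed. The core of their proof is an induction showing that large loads are never needed. We replace it with a single pigeonhole argument along one play, and derive their theorem from it. We also obtain a better bound on minimal tank capacities.

## 1 Introduction

In this paper we give a short proof of the main theorem of Brázdil, Chatterjee, Kučera and Novotný [1] on *consumption games*. Such a game is played by a controller $\Box$ and an environment $\Diamond$ on a graph with $n$ states. There are $d$ resources. For each of them, a transition either spends at most $\ell$ units or allows a reload. Player $\Box$ loses when some resource runs out.

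As an example, consider a vehicle with $d$ tanks on a circular route with $n-d$ stops. At the end of each lap it visits one of $d$ pumps. Each leg burns $\ell$ units from every tank, except that the leg leaving pump $i$ refills tank $i$. With large tanks, the vehicle can run forever by visiting the pumps in turn. However, some tank waits at least $d$ laps for its first refill, so its initial load must exceed $d\ell(n-d)$. The *finite reload property* says that this is essentially the worst case: in every game, loads above $d\ell n$ are useless.

**Main Results.** Let $\mathit{Safe}(s)$ be the set of initial load vectors with which $\Box$ wins from a state $s$, and let $\mathit{Cover}(s)$ be the set of sufficient tank capacities (see Section 2).

**Theorem 1.** *Let $s$ be a state of a consumption game, and let $\alpha\in\mathbb Z_{>0}^d$ have encoding size $|\alpha|$. Put $\Lambda=\prod_i\alpha(i)$.*

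- **(A)** *$\mathit{Safe}(s)\ne\emptyset$ iff $\mathit{Cover}(s)\neq\emptyset$. Deciding non-emptiness is coNP-complete and takes $O(d!\cdot n^{d+1})$ steps.*
- **(B)** *Deciding whether $\alpha$ is an element, or a minimal element, of either set is PSPACE-hard. For $\mathit{Safe}(s)$, both questions take time $|\alpha|\cdot(d\ell n)^{O(d)}$. For $\mathit{Cover}(s)$, they take time $O(\Lambda^2n^2)$ and $O(d\Lambda^2n^2)$, respectively.*
- **(C)** *The minimal vectors of $\mathit{Safe}(s)$ have components at most $d\ell n$ and can be listed in time $(d\ell n)^{O(d)}$. Those of $\mathit{Cover}(s)$ have components at most $(d\ell n)^{2^{d-1}}$ and can be listed in time $(d\ell n)^{O(2^d)}$.*

These are the results of [1] for general consumption games, except that the last two exponents there are $d!$ and $O(d\cdot d!)$. Running times exclude reading the game. The steps in (A) are counted as in the symbolic Streett algorithm [10], from which [1] also takes this bound. We do not treat the refinements in [1] for special subclasses.

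**Related Work.** The only earlier proof of the finite reload property that we know is in [1, Appendix B], and it builds on [2]. It introduces abstract load vectors, in which some components are infinite, and proceeds by induction on the number of finite components. The induction step uses a strategy with two different switching conditions. A further argument is then needed to reach all minimal abstract vectors.

We keep three ideas from that proof: copying a safe strategy with one unit less, holding a reserve, and looking for a repeated state. Dividing a play according to the resources reloaded so far is also known. It is used in [1] for one-player and decreasing games, and its analogue for generalized reachability appears in [6].

We make two changes. The reserve is collected at the reloads, and the copying stops as soon as the poorer configuration is itself safe. One finite history then witnesses the whole bound, and neither abstract vectors nor the induction is needed.

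The link to Streett games and the idea of storing loads in the states come from [1]. Our PSPACE reduction is a reduced form of those in [1, 6]. The better bound for $\mathit{Cover}(s)$ comes from sorting the components, as Künnemann et al. [8] did to improve Rackoff's bound for vector addition systems. General results on multi-dimensional energy games do not yield (B), since these games are 2EXPTIME-complete when the initial credit is given [7].

Section 2 fixes the notation. Section 3 states four lemmas and derives Theorem 1, and Section 4 concludes. The lemmas are proved in the Appendix.

## 2 Definitions

Vectors are compared componentwise, and $e_j$ is the $j$-th unit vector. For a number $K$, we write $\vec K=(K,\dots,K)$, and $\alpha\wedge K$ is the vector with components $\min\{\alpha(i),K\}$.

A *consumption game* $\mathcal C$ of dimension $d\ge1$ is a finite directed graph $(S,E)$ in which every state has a successor and is owned by $\Box$ or by $\Diamond$. Each transition has a label $\delta\in(\mathbb Z_{\le0}\cup\{\omega\})^d$. It *decreases* resource $i$ if $\delta(i)$ is a negative integer, and *reloads* it if $\delta(i)=\omega$. Only transitions leaving states of $\Box$ may reload. We put $n=|S|$, and $\ell\ge1$ bounds the absolute values of the finite entries of all labels.

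A *configuration* is a pair $(s,\alpha)\in S\times\mathbb Z_{>0}^d$. The owner of $s$ picks a transition $(s,t)$, with label $\delta$ say. The new load of resource $i$ is $\alpha(i)+\delta(i)$ if $\delta(i)\ne\omega$. Otherwise $\Box$ adds to $\alpha(i)$ a non-negative integer of his choice. The play *fails* if some new load is not positive, and otherwise continues from $t$. Strategies may depend on the whole history.

A strategy of $\Box$ is *safe* in $(s,\alpha)$ if no play from $(s,\alpha)$ consistent with it fails.

- $\mathit{Safe}(s)$ is the set of all $\alpha\in\mathbb Z_{>0}^d$ for which such a strategy exists. For these $\alpha$ we call $(s,\alpha)$ *safe*.
- $\mathit{Cover}(s)$ is the set of all $\alpha$ for which some strategy is safe in $(s,\alpha)$ and keeps every load vector $\le\alpha$.

Both sets are upward closed, because $\Box$ can carry a surplus and play as if it were absent. By Dickson's lemma [4], every subset of $\mathbb Z_{>0}^d$ has finitely many minimal elements. We call a state $s$ *live* if $\mathit{Safe}(s)\ne\emptyset$.

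For $\gamma\in\mathbb Z_{>0}^d$, the *capped game* $\mathcal C[\gamma]$ is the finite game on configurations with loads $\le\gamma$ in which each reload of resource $i$ sets it to $\gamma(i)$. Player $\Box$ wins if the play never fails. We have

$$\gamma\in\mathit{Cover}(s)\iff \Box\text{ wins }\mathcal C[\gamma]\text{ from }(s,\gamma).\tag{1}$$

Indeed, plays of $\mathcal C[\gamma]$ are plays of $\mathcal C$. Conversely, if $\Box$ follows the transitions of a covering strategy but always refills completely, the loads can only be higher.

## 3 Algorithms for General Consumption Games

We begin with emptiness. The *Streett game* $\mathcal S_{\mathcal C}$ is played on $(S,E)$ without loads. Player $\Box$ wins a play if each resource that is decreased infinitely often is also reloaded infinitely often.

**Lemma 2.** *A state $s$ is live iff $\Box$ wins $\mathcal S_{\mathcal C}$ from $s$. Deciding this is coNP-complete and takes $O(d!\cdot n^{d+1})$ steps.*

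Lemma 2 is used only for (A). The next lemma is the central one, and its proof uses only upward closure and Dickson's lemma.

**Lemma 3.** *If $\mathcal C$ has $m$ live states, then every component of a minimal $\alpha\in\mathit{Safe}(s)$ is at most $1+(dm-1)\ell\le d\ell m$.*

The idea is that minimality yields a history along which resource $j$ runs down to $1$, and along which $\Box$ never has a unit of it to spare. On this history, the load of $j$ is determined by the current state and the set of resources reloaded so far. So it takes at most $dm$ values. The proof is in Appendix B.

**Corollary 4 (Finite reload property).** *Let $B\ge d\ell m$ be a positive integer. The following are equivalent:*

1. *$\alpha\in\mathit{Safe}(s)$;*
2. *$\alpha\wedge B\in\mathit{Safe}(s)$;*
3. *$\Box$ wins $\mathcal C[\vec B]$ from $(s,\alpha\wedge B)$.*

*In particular, $\vec B\in\mathit{Cover}(s)$ for every live $s$.*

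*Proof.* Every safe vector lies above a minimal one, so Lemma 3 gives 1⇒2. The implication 3⇒1 follows from upward closure.

For 2⇒3, we show that $\Box$ can stay in safe configurations while playing $\mathcal C[\vec B]$. In his own states, he picks a transition that can lead in $\mathcal C$ to a safe $(t,\beta)$. In $\mathcal C[\vec B]$ it leads to a load vector $\ge\beta\wedge B$, which is safe by 1⇒2. The moves of $\Diamond$ are the same in both games and preserve safety.

Finally, if $s$ is live, then $\vec B\in\mathit{Safe}(s)$ by 1⇒2 and upward closure. Now apply 2⇒3 and (1). ∎

To bound capacities, we store the smallest resources in the states and apply Corollary 4 to the others.

**Lemma 5.** *The $k$-th smallest component of a minimal $\gamma\in\mathit{Cover}(s)$ is at most $(d\ell n)^{2^{k-1}}$.*

One reduction gives all the remaining lower bounds.

**Lemma 6.** *The four problems in (B) are PSPACE-hard, even for $\ell=1$.*

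*Proof of Theorem 1.* Part (A) follows from Lemma 2, Corollary 4 and the inclusion $\mathit{Cover}(s)\subseteq\mathit{Safe}(s)$. Lemmas 3, 5 and 6 give the bounds on components and the hardness. It remains to give the algorithms for (B) and (C). Put $B=d\ell n$.

The game $\mathcal C[\alpha]$ has $n\Lambda$ configurations and at most $n^2\Lambda$ moves. A resource with $\alpha(i)=1$ merely makes certain transitions fail, which can be noted while reading the game. There are at most $\log_2\Lambda$ other resources. So $\mathcal C[\alpha]$ can be built, and solved by the usual linear-time backward search from failure, in time $O(\Lambda^2n^2)$.

By (1), this decides membership in $\mathit{Cover}(s)$. By Corollary 4, membership in $\mathit{Safe}(s)$ is decided by computing $\alpha\wedge B$ and solving $\mathcal C[\vec B]$, and the latter takes time $B^{O(d)}$. In either set, an element $\alpha$ is minimal iff no $\alpha-e_i$ belongs to the set, which costs at most $d$ further tests. This proves (B).

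For (C), we test all candidates for minimality. For $\mathit{Safe}(s)$ there are $B^d$ of them. For $\mathit{Cover}(s)$, Lemma 5 leaves at most $d!\cdot B^{2^d-1}$ candidates, each with $\Lambda\le B^{2^d-1}$. Since $d!\le B^d$, the time bounds follow. ∎

## 4 Conclusions

The finite reload property follows from counting at most $dn$ pairs along a single history. The example in Section 1 shows that the bound $d\ell n$ is asymptotically optimal when $n$ is large compared with $d$. Our bound for $\mathit{Cover}(s)$ is still doubly exponential in $d$, and we leave open whether this growth is necessary.

## References

1. T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný. Efficient controller synthesis for consumption games with multiple resource types. CAV 2012, LNCS 7358, 23–38. Full version: arXiv:1202.0796.
2. T. Brázdil, P. Jančar, A. Kučera. Reachability games on extended vector addition systems with states. ICALP 2010.
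3. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. Trans. Amer. Math. Soc. 138 (1969), 295–311.
4. L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. Amer. J. Math. 35 (1913), 413–422.
5. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. FOCS 1988.
6. N. Fijalkow, F. Horn. The surprizing complexity of generalized reachability games. arXiv:1010.2420.
7. M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015. arXiv:1502.06875.
8. M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks, K. Węgrzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. ICALP 2023. arXiv:2305.01581.
9. R. Majumdar, I. Sağlam, K. S. Thejaswini. Rabin games and colourful universal trees. TACAS 2024. arXiv:2401.07548.
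10. N. Piterman, A. Pnueli. Faster solutions of Rabin and Streett games. LICS 2006, 275–284.

# Technical Appendix

## A Proofs about Streett Games

A standard Streett game has $N$ vertices and $k$ pairs $(G_i,R_i)$ of vertex sets. Player $\Box$ must visit $R_i$ infinitely often whenever $G_i$ is visited infinitely often. We use the following facts.

- **(S1)** If $\Box$ wins, he wins with finite memory [3].
- **(S2)** Deciding whether $\Box$ wins is coNP-complete. If he does not, then $\Diamond$ has a memoryless winning strategy, and such a strategy can be checked in polynomial time [5].
- **(S3)** The game can be solved in $O(k!\cdot N^{k+1})$ symbolic steps, that is, set operations and predecessor computations [10].

The $d$ pairs of $\mathcal S_{\mathcal C}$ consist of transitions. Subdividing every transition turns them into vertex sets, so (S1) and the upper bound in (S2) apply to $\mathcal S_{\mathcal C}$.

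### Proof of Lemma 2

A play that decreases a resource infinitely often, but reloads it only finitely often, must fail. Hence a safe strategy wins $\mathcal S_{\mathcal C}$.

Conversely, let $\Box$ win $\mathcal S_{\mathcal C}$ with $M$ memory states. Suppose that a segment of a consistent play decreases resource $i$ at least $nM$ times without reloading it. Consider the state and the memory at the start of the segment and after each decrease. Two of these pairs coincide, so $\Diamond$ can repeat the part between them forever and win. This is impossible. Therefore it is safe to start every resource at $\ell nM$ and always reload it to this value.

Membership in coNP follows from (S2). For hardness, take a standard Streett game. For each vertex $v$, add a state $v'$ of $\Box$, redirect all edges entering $v$ to $v'$, and label them $\vec0$. Add a transition $(v',v)$ whose $i$-th entry is $\omega$ if $v\in R_i$, is $-1$ if $v\in G_i\setminus R_i$, and is $0$ otherwise. For this consumption game, $\mathcal S_{\mathcal C}$ has the same winner as the given game.

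The number of steps is given by (S3), as in [1]; see also the remark below. ∎

*Remark.* In [1], (S3) is applied directly to pairs of transition sets. The same bound can be obtained from results on vertex sets alone.

- If $d$ is below a fixed constant, store in the state which resources the last transition decreased or reloaded. This gives at most $3^dn=O(n)$ vertices, and (S3) applies.
- If $d$ is large and $d\le n^2$, subdivide the transitions. A Streett game with $N'$ edges is solvable in time $\tilde O(NN'(k!)^{1+o(1)})$ [9], which here is $d!\cdot n^{O(1)+o(d)}$.
- If $d>n^2$, check the at most $n^n$ memoryless strategies of $\Diamond$. This takes time $d^{\sqrt d+O(1)}=O(d!)$.

## B Proofs of the Bounds on Minimal Vectors

### Proof of Lemma 3

Fix a minimal $\alpha\in\mathit{Safe}(s)$ and a resource $j$. Call a configuration $(t,\beta)$ *tight* if $\beta\in\mathit{Safe}(t)$ and $\beta-e_j\notin\mathit{Safe}(t)$. Thus $(s,\alpha)$ is tight.

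By Dickson's lemma, some $K\ge1$ bounds all components of all minimal safe vectors of all states. Hence

$$\beta\in\mathit{Safe}(t)\ \Longrightarrow\ \beta\wedge K\in\mathit{Safe}(t).\tag{2}$$

Take a safe strategy in $(s,\alpha)$. Let it add $K$ extra units at every reload, and otherwise play as if these units were absent. Call the result $\sigma$. Every configuration reached under $\sigma$ is safe, and once a resource has been reloaded, its load stays above $K$.

**Claim.** *Some history from $(s,\alpha)$ consistent with $\sigma$ has only tight configurations and ends with load $1$ of resource $j$.*

Suppose not. Starting from $(s,\alpha-e_j)$, let $\Box$ copy the transitions and the added amounts of $\sigma$. He is then in $(t,\beta-e_j)$ whenever the copied play is in $(t,\beta)$. While all copied configurations are tight, our assumption gives $\beta(j)\ge2$, so he does not fail. If a copied configuration is not tight, then $\beta-e_j\in\mathit{Safe}(t)$, and he switches to a safe strategy. So $\alpha-e_j\in\mathit{Safe}(s)$, contradicting minimality. This proves the claim.

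Fix such a history. It never reloads $j$, because the final load of $j$ is $1\le K$. Mark each of its configurations with the pair $(t,I)$, where $t$ is the state and $I$ is the set of resources reloaded so far. The state $t$ is live. The set $I$ only grows and never contains $j$, so it takes at most $d$ values. Hence at most $dm$ marks occur.

Configurations with the same mark have the same load of $j$. Otherwise, some $(t,\beta)$ and a later $(t,\beta')$ have the same set $I$ and satisfy $\beta(j)>\beta'(j)$. For $i\in I$ we have $\beta(i)>K$. For $i\notin I$ we have $\beta(i)\ge\beta'(i)$, since $i$ has not been reloaded. Therefore

$$\beta-e_j\ \ge\ \beta'\wedge K.$$

The right-hand side lies in $\mathit{Safe}(t)$ by (2), which contradicts the tightness of $(t,\beta)$.

So the load of $j$ takes at most $dm$ values while falling from $\alpha(j)$ to $1$ in steps of at most $\ell$. Hence $\alpha(j)\le1+(dm-1)\ell$. ∎

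### Proof of Lemma 5

Renumber the resources so that $\gamma(1)\le\dots\le\gamma(d)$. Put $B=d\ell n$ and $P_k=\gamma(1)\cdots\gamma(k)$, with $P_0=1$. It suffices to show that

$$\gamma(k+1)\le BP_k\qquad\text{for }0\le k<d.\tag{3}$$

Indeed, (3) gives $P_{k+1}\le BP_k^2$, hence $P_k\le B^{2^k-1}$, and so $\gamma(k+1)\le B^{2^k}$.

Fix $k$, and form a consumption game $\mathcal C'$ of dimension $d-k$. Its states record a state of $\mathcal C$, with the same owner, and the loads of the first $k$ resources. These loads are updated as in $\mathcal C[\gamma]$, and transitions keep the last $d-k$ entries of their labels. A transition that would exhaust a recorded resource leads instead, with label $\vec0$, to a sink whose only transition is a loop labelled $-\vec1$. The sink is not live, so $\mathcal C'$ has at most $nP_k$ live states.

By (1), the state $s'=(s,\gamma(1),\dots,\gamma(k))$ is live. By Corollary 4 applied to $\mathcal C'$, we have $(BP_k,\dots,BP_k)\in\mathit{Cover}(s')$. A strategy witnessing this avoids the sink. Played in $\mathcal C$, it shows that

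$$(\gamma(1),\dots,\gamma(k),BP_k,\dots,BP_k)\in\mathit{Cover}(s).$$

If (3) failed, this vector would be $\le\gamma$ and different from $\gamma$, because $\gamma$ is sorted. That contradicts minimality. ∎

## C Proofs of Lower Bounds

### Proof of Lemma 6

We reduce from the truth of a quantified Boolean formula $Q_1x_1\cdots Q_px_p\,(C_1\wedge\dots\wedge C_d)$, where the $C_i$ are clauses. The game has one resource per clause. Its states are $s_0,\dots,s_{p+1}$, a state $r$, and the $2p$ literals. Player $\Diamond$ owns the states $s_i$ with $Q_i=\forall$, and $\Box$ owns all others. The transitions are as follows.

- The transitions $(s_0,s_1)$ and $(s_{p+1},r)$ have label $-\vec1$.
- The loop $(r,r)$ and the transitions $(s_i,x_i)$ and $(s_i,\neg x_i)$, for $1\le i\le p$, have label $\vec0$.
- For $L\in\{x_i,\neg x_i\}$, the transition $(L,s_{i+1})$ reloads the clauses containing $L$ and leaves the others unchanged.

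A play from $(s_0,\vec2)$ reaches $s_1$ with loads $\vec1$, and the players then choose an assignment. The play can survive the transition to $r$ only if every resource has been reloaded, that is, only if the assignment satisfies all clauses. In that case, reloading to $2$ suffices.

Hence $\vec2\in\mathit{Cover}(s_0)\subseteq\mathit{Safe}(s_0)$ if the formula is true, and $\vec2$ belongs to neither set if it is false. No vector with a component equal to $1$ survives the first transition. So $\vec2$ is minimal in either set whenever it belongs to it. ∎
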